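# A short proof of hypocoercivity for Langevin dynamics with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bertram and Grothaus on essential m-dissipativity and exponential convergence for Langevin dynamics with a variable diffusion matrix, including its explicit rate. One energy estimate settles all domain questions. Decay follows by bounding the time average of an orbit from above, with a stationary inequality, and from below, by reversing the velocity. No corrector operator, modified norm or Gearhart–Prüss theorem is used. The proof also removes the growth conditions on the gradients of the diffusion matrix and of the potential.

## 1. The result

Let $m=e^{-\Phi(x)}dx$ be a probability measure on $\mathbb R^d$, let $\nu$ be the standard Gaussian measure on $\mathbb R^d$, and put $\mu=m\otimes\nu$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $\mu(f)=\langle f,1\rangle$. Functions are real, and $L^2$ norms of matrix fields use the Hilbert–Schmidt norm. For $f\in C_c^\infty(\mathbb R^{2d})$ define

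$$
Lf=\operatorname{div}_v(\Sigma\nabla_vf)-v\cdot\Sigma\nabla_vf+v\cdot\nabla_xf-\nabla\Phi\cdot\nabla_vf .
$$

We use two hypotheses.

**(H1)** $\Phi$ is locally Lipschitz and bounded below. The matrix $\Sigma=\Sigma(x,v)$ is symmetric and locally Lipschitz, with $cI\le\Sigma\le MI$ for constants $0<c\le M$.

**(H2)** $\Phi\in C^2$, and there are constants $\kappa,\Lambda>0$ such that

$$
|\nabla^2\Phi|_{\rm op}\le\kappa(1+|\nabla\Phi|),\qquad 
\Lambda\|\phi-m(\phi)\|^2\le\|\nabla\phi\|^2\quad\text{for all }\phi\in C_c^\infty(\mathbb R^d).
$$

Under (H2), define two constants that depend only on $\Phi:\mathbb R^d\to\mathbb R$:

$$
a=\Lambda^{-1/2},\qquad K=\sqrt{1+2\kappa a\,\bigl(1+a+(d+2)\kappa a\bigr)} .
$$

**Theorem.**

**(a)** Under (H1), $(L,C_c^\infty(\mathbb R^{2d}))$ is closable in $L^2(\mu)$, and its closure $(L,D(L))$ generates a strongly continuous contraction semigroup $(T_t)_{t\ge0}$.

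**(b)** Under (H1) and (H2), for all $\theta>1$, $t\ge0$ and $g\in L^2(\mu)$,

$$
\|T_tg-\mu(g)\|\le\theta\exp\Bigl(-\frac{\theta-1}{\theta}\,\omega t\Bigr)\|g-\mu(g)\|,
\qquad \omega=\frac{c}{10\,(1+K+aM)^2}.
$$

### This contains the theorem of Bertram and Grothaus

Theorem 1.1 of [BG] concerns the same operator with $\Sigma=(a_{ij}(v))$ and $c=c_\Sigma$. It assumes (H1), (H2) and two further growth conditions:

- $|\nabla a_{ij}|=O(|v|^\beta)$ for some $\beta<1$;
- if $\beta>-1$, then $|\nabla\Phi|=O(|x|^\gamma)$ for some $\gamma<2/(1+\beta)$.

It concludes (a), and decay with any prefactor $\theta_1>1$ at the rate

$$
\theta_2=\frac{\theta_1-1}{\theta_1}\,\frac{c_\Sigma}{n_1+n_2N_\Sigma+n_3N_\Sigma^2}.
$$

Here the $n_i>0$ depend only on $\Phi:\mathbb R^d\to\mathbb R$, and $N_\Sigma$ is built from bounds on the $a_{ij}$ and their derivatives. By its definition, $N_\Sigma\ge\max_{i,j}\|a_{ij}\|_\infty$. We may therefore take $M=dN_\Sigma$, and (b) gives exactly this rate with

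$$
n_1=10(1+K)^2,\qquad n_2=20\,da\,(1+K),\qquad n_3=10\,d^2a^2 .
$$

Part (a) also contains their generation theorem for locally Lipschitz potentials [BG, Theorem 3.4].

### Previous proofs

**Generation.** For $\Sigma=I$, part (a) is due to Helffer and Nier [HN] for smooth $\Phi$, by hypoellipticity and cutoffs, and to Conrad and Grothaus [CG] for locally Lipschitz $\Phi$. For variable $\Sigma$, the proof in [BG] uses elliptic regularity for measures, a Fourier transform, two operator perturbation arguments, and a two-parameter truncation of the coefficients.

**Decay.** The proof in [BG] uses the modified norm of Dolbeault, Mouhot and Schmeiser [DMS]. It imports the abstract theorem from [GS1] and several of its hypotheses from [GS2]. For constant scalar friction, the most direct proofs I know take one of three routes.

- Fan, Li and Lu [FLL] streamline the modified norm. They construct a corrector operator and prove three bounds for it. They quote both generation and the essential self-adjointness of the overdamped generator.
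- Albritton, Armstrong, Mourrat and Novack [AAMN] and Cao, Lu and Wang [CLW] use a space-time Poincaré inequality. In [CLW] it rests on solving a space-time divergence equation.
- Eberle and Lörler [EL] bound the singular value gap of two independent copies of the process, and then apply Wei's quantitative Gearhart–Prüss theorem [W].

### What is new

1. **A direct passage from a stationary inequality to decay** (Section 4). In general a stationary inequality controls only time averages [Ch, EL], because an orbit may oscillate. We exclude oscillation by differentiating the single function $s\mapsto\langle RT_sf,T_{t-s}f\rangle$, where $R$ reverses the velocity. This replaces each of the three devices above. To my knowledge this argument is new.
2. **One lemma for all domain questions** (Section 2). It replaces Section 4 of [BG], and also the essential self-adjointness theorem for the overdamped generator.
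3. **A stronger statement.** Both growth conditions disappear, $\Sigma$ may depend on $x$, and the rate involves no derivative of $\Sigma$.

The exact symmetry $RLR=L^*$ for constant friction is classical. Bernard, Fathi, Levitt and Stoltz [BFLS] use it to bound $L^{-1}$. It also appears in work of Ye, Wang and Zhang [YWZ], who show for constant friction that the relaxation time is comparable to a worst-case asymptotic variance plus the inverse friction. Here that symmetry fails unless $\Sigma$ is even in $v$. We need only that its defect is controlled by the dissipation.

The other ingredients adapt known ideas. Lemma 1 is the cutoff argument of [HN], with Friedrichs' commutator lemma [F] in place of hypoellipticity, in the manner of [DL, LL]. Lemma 2 is known; see [V, Lemma A.24] and [DMS, CLW]. Lemma 3 is of the type found in [AAMN, BFLS], and its test function underlies [DMS]. All three are proved below.

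Besides basic facts on mollifiers and semigroups, we quote only two textbook results.

- **Lumer–Phillips** [EN, Section II.3]. If $L$ is densely defined and dissipative, and $1-L$ has dense range, then $L$ is closable and its closure generates a strongly continuous contraction semigroup.
- **The Gaussian Poincaré inequality.** With $Pf=\int f(\cdot,v)\,d\nu(v)$, every $f\in C_c^\infty(\mathbb R^{2d})$ satisfies

$$
\|f-Pf\|\le\|\nabla_vf\|. \tag{1}
$$

## 2. One lemma for all domain questions

On $\mathbb R^n$, let $\nabla'$ and $\operatorname{div}'$ act on the first $l$ variables. Consider

$$
\mathcal Lf=\rho^{-1}\operatorname{div}'(\rho A\nabla'f)+X\cdot\nabla f
$$

under the following assumptions.

- The weight $\rho>0$ and the symmetric $l\times l$ matrix $A$ are locally Lipschitz, and $cI\le A\le MI$.
- The vector field $X$ is locally bounded, $X_i$ is locally Lipschitz for $i>l$, and $\operatorname{div}(\rho X)=0$ in distributions.
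- There is a locally Lipschitz function $W$, tending to $+\infty$ at infinity, with $|\nabla'W|\le1$ and $|X\cdot\nabla W|\le1$ almost everywhere.

**Lemma 1.** Let $\lambda\ge0$. If $u\in L^2(\rho)$ is orthogonal to $(\lambda-\mathcal L)C_c^\infty$, then $\lambda u=0$ and $\nabla'u=0$.

**Proof.** In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\rho)$. We may assume $\|u\|\le1$.

*Commutators.* Let $\eta_\varepsilon$ be a standard mollifier and $u_\varepsilon=\eta_\varepsilon*u$. For a locally bounded function $\psi$, put

$$
[\psi]_\varepsilon(z)=\bigl(\eta_\varepsilon*(\psi u)-\psi u_\varepsilon\bigr)(z)=\int\bigl(\psi(y)-\psi(z)\bigr)\eta_\varepsilon(z-y)\,u(y)\,dy .
$$

Clearly $[\psi]_\varepsilon\to0$ in $L^2_{\rm loc}$. If $\psi$ is locally Lipschitz, then also $\nabla[\psi]_\varepsilon\to0$ in $L^2_{\rm loc}$; this is Friedrichs' lemma. Indeed, the $z$-gradient of the kernel is locally bounded by a constant times $\eta_\varepsilon(z-y)+|z-y|\,|\nabla\eta_\varepsilon(z-y)|$, whose integral does not depend on $\varepsilon$. So the maps $u\mapsto\nabla[\psi]_\varepsilon$ are locally bounded in $L^2$, uniformly in $\varepsilon$. They tend to zero for smooth $u$, hence for all $u$.

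*The mollified equation.* The hypothesis on $u$ says that, in distributions,

$$
\lambda\rho u-\sum_{i,j\le l}\partial_i\bigl(\partial_j(\rho A_{ij}u)-u\,\partial_j(\rho A_{ij})\bigr)+\operatorname{div}(\rho Xu)=0 .
$$

Convolving with $\eta_\varepsilon$ gives

$$
\lambda\rho u_\varepsilon-\operatorname{div}'(\rho A\nabla'u_\varepsilon+\rho F_\varepsilon)+\rho X\cdot\nabla u_\varepsilon+\rho r_\varepsilon=0, \tag{2}
$$

where

$$
\rho F_{\varepsilon,i}=\sum_{j\le l}\bigl(\partial_j[\rho A_{ij}]_\varepsilon-[\partial_j(\rho A_{ij})]_\varepsilon\bigr)-[\rho X_i]_\varepsilon,
\qquad
\rho r_\varepsilon=\lambda[\rho]_\varepsilon+\sum_{i>l}\partial_i[\rho X_i]_\varepsilon .
$$

By the previous step, $F_\varepsilon\to0$ and $r_\varepsilon\to0$ in $L^2_{\rm loc}$.

*The energy estimate.* For $\delta>0$ let $\chi=\min\{1,(2-\delta W)_+\}$. This function is Lipschitz with compact support, and $|\nabla'\chi|\le\delta$, $|X\cdot\nabla\chi|\le\delta$. Test (2) against $\chi^2u_\varepsilon$ and use $\operatorname{div}(\rho X)=0$:

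$$
\lambda\|\chi u_\varepsilon\|^2+\bigl\langle\chi A\nabla'u_\varepsilon+\chi F_\varepsilon,\ \chi\nabla'u_\varepsilon+2u_\varepsilon\nabla'\chi\bigr\rangle
=\bigl\langle\chi u_\varepsilon,\ u_\varepsilon X\cdot\nabla\chi-\chi r_\varepsilon\bigr\rangle .
$$

On the support of $\chi$, the norm of $u_\varepsilon$ is at most $1+o(1)$ as $\varepsilon\to0$. Hence

$$
\lambda\|\chi u_\varepsilon\|^2+c\|\chi\nabla'u_\varepsilon\|^2\le\bigl(2M\delta+o(1)\bigr)\|\chi\nabla'u_\varepsilon\|+\delta+o(1).
$$

Fix a ball $B$. For small $\delta$ we have $\chi=1$ on $B$, so Young's inequality gives

$$
\limsup_{\varepsilon\to0}\int_B\Bigl(\lambda u_\varepsilon^2+\frac c2|\nabla'u_\varepsilon|^2\Bigr)\rho\le\delta+\frac{2M^2\delta^2}{c}.
$$

The left side does not depend on $\delta$, so it is zero. Thus $\lambda u=0$ and $\nabla'u=0$ on every ball. ∎

**Proof of part (a).** Integration by parts gives, for $f\in C_c^\infty$ and smooth $g$,

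$$
\langle Lf,g\rangle=-\langle\Sigma\nabla_vf,\nabla_vg\rangle+\langle\nabla_xf,\nabla_vg\rangle-\langle\nabla_vf,\nabla_xg\rangle . \tag{3}
$$

In particular $L$ is dissipative:

$$
\langle Lf,f\rangle\le-c\|\nabla_vf\|^2 . \tag{4}
$$

Apply Lemma 1 with $\lambda=1$, $\nabla'=\nabla_v$, $A=\Sigma$, $\rho$ the density of $\mu$, and $X\cdot\nabla=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v$. The field $\rho X$ has $x$-component $-\nabla_v\rho$ and $v$-component $\nabla_x\rho$, so it is divergence free. Take

$$
W=\log V,\qquad V=1+\Phi-\inf\Phi+\tfrac12|x|^2+\tfrac12|v|^2 .
$$

This is admissible because $|\nabla_vV|=|v|\le V$ and $|X\cdot\nabla V|=|x\cdot v|\le V$. Hence $(1-L)C_c^\infty$ is dense, and Lumer–Phillips proves (a). ∎

We record two consequences. First, (4) gives $c\|\nabla_vf\|^2\le\|f\|\,\|Lf\|$, so $\nabla_v$ extends to $D(L)$, continuously in the graph norm. Therefore (1) and (4) hold on $D(L)$, and the inequalities (5)–(7) below need only be checked on $C_c^\infty$.

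Second, (3) with $g=1$ shows that $T_t$ preserves means. Then $\|T_t1-1\|^2=\|T_t1\|^2-1\le0$, so $T_t1=1$ and $1\in D(L)$.

## 3. A stationary inequality

From now on assume (H1) and (H2). Let $G=\Delta-\nabla\Phi\cdot\nabla$ act on functions of $x$.

**Lemma 2.** For $\phi\in C_c^\infty(\mathbb R^d)$ we have $\|\nabla\phi\|\le a\|G\phi\|$ and $\|\nabla^2\phi\|\le K\|G\phi\|$.

**Proof.** The first bound follows from

$$
\|\nabla\phi\|^2=-\langle G\phi,\phi-m(\phi)\rangle\le a\|G\phi\|\,\|\nabla\phi\| .
$$

For the second we may assume $\|G\phi\|=1$. Put $h=\|\nabla^2\phi\|$ and $w=\bigl\||\nabla\Phi|\,\nabla\phi\bigr\|$. Pairing the identity $\nabla G\phi=G\nabla\phi-\nabla^2\Phi\,\nabla\phi$ with $\nabla\phi$ gives

$$
h^2=1-\langle\nabla^2\Phi\,\nabla\phi,\nabla\phi\rangle\le1+\kappa a(a+w).
$$

Another integration by parts gives

$$
w^2=\int\operatorname{div}\bigl(|\nabla\phi|^2\nabla\Phi\bigr)\,dm\le d\kappa a(a+w)+2hw .
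$$

Since $2hw\le\frac12w^2+2h^2$, these combine to $w^2\le4+(2d+4)\kappa a(a+w)$. This forces $w\le2+a+(2d+4)\kappa a$, and then $h\le K$. ∎

**Lemma 3.** Let $b=1+K+aM$. For all $f\in D(L)$,

$$
\|f-\mu(f)\|\le a\|Lf\|+b\|\nabla_vf\| . \tag{5}
$$

**Proof.** Let $f\in C_c^\infty(\mathbb R^{2d})$ and $\phi\in C_c^\infty(\mathbb R^d)$. Taking $g=v\cdot\nabla\phi(x)$ in (3) gives

$$
-\langle Pf,G\phi\rangle=\langle\nabla_xf,\nabla\phi\rangle
=\langle Lf,v\cdot\nabla\phi\rangle+\bigl\langle\nabla_vf,\ \Sigma\nabla\phi+(\nabla^2\phi)v\bigr\rangle .
$$

Since $\nu$ has covariance $I$, we have $\|v\cdot\nabla\phi\|=\|\nabla\phi\|$ and $\|(\nabla^2\phi)v\|=\|\nabla^2\phi\|$. By Lemma 2,

$$
|\langle Pf,G\phi\rangle|\le\bigl(a\|Lf\|+(aM+K)\|\nabla_vf\|\bigr)\|G\phi\| .
$$

Apply Lemma 1 to $G$, with $\lambda=0$, $\nabla'=\nabla$, $\rho=e^{-\Phi}$, $A=I$, $X=0$ and $W=|x|$. It shows that only constants are orthogonal to $GC_c^\infty$ in $L^2(m)$. So we can let $G\phi$ tend to $Pf-\mu(f)$, which gives

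$$
\|Pf-\mu(f)\|\le a\|Lf\|+(aM+K)\|\nabla_vf\| .
$$

Adding (1) proves (5). ∎

## 4. Decay by velocity reversal

Let $Rf(x,v)=f(x,-v)$. This is a self-adjoint isometry with $RP=PR=P$. Hence, by (1), for $f\in D(L)$,

$$
\langle Rf,f\rangle\ge\|Pf\|^2-\|f-Pf\|^2\ge\|f\|^2-2\|\nabla_vf\|^2 . \tag{6}
$$

The transport part of $L$ is antisymmetric on $C_c^\infty$ and anticommutes with $R$. It therefore cancels in $\langle Lf,Rg\rangle-\langle Rf,Lg\rangle$. Only the two $\Sigma$-terms from (3) remain, so for $f,g\in D(L)$,

$$
|\langle Lf,Rg\rangle-\langle Rf,Lg\rangle|\le2M\|\nabla_vf\|\,\|\nabla_vg\|\le M\bigl(\|\nabla_vf\|^2+\|\nabla_vg\|^2\bigr). \tag{7}
$$

The idea is that an orbit with little dissipation has a small time average by (5), but a large one by (6) and (7).

**Proof of part (b).** Let $f\in D(L)$ with $\mu(f)=0$ and $\|f\|=1$. The orbit $f_t=T_tf$ is $C^1$ in $L^2(\mu)$ and continuous in the graph norm. Put

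$$
\tau=8a,\qquad \bar f=\frac1\tau\int_0^\tau f_t\,dt,\qquad q=\frac1\tau\int_0^\tau\|\nabla_vf_t\|^2dt,\qquad y=\|f_\tau\|^2 .
$$

Integrating (4) along the orbit gives

$$
y\le1-2c\tau q. \tag{8}
$$

*Upper bound for the average.* We have $\mu(\bar f)=0$, $L\bar f=(f_\tau-f)/\tau$ and $\|\nabla_v\bar f\|\le\sqrt q$. By (5),

$$
\|\bar f\|\le\tfrac14+b\sqrt q\le\tfrac12+b^2q. \tag{9}
$$

*Lower bound for the average.* Fix $t\in[0,\tau]$. By (7),

$$
\frac{d}{ds}\langle Rf_s,f_{t-s}\rangle\le M\bigl(\|\nabla_vf_s\|^2+\|\nabla_vf_{t-s}\|^2\bigr).
$$

Integrate over $0\le s\le t/2$, and then use (6) and $\|f_{t/2}\|^2\ge y$:

$$
\langle Rf,f_t\rangle\ge\langle Rf_{t/2},f_{t/2}\rangle-M\tau q\ge y-2\|\nabla_vf_{t/2}\|^2-M\tau q .
$$

Averaging over $t\in[0,\tau]$ gives

$$
\|\bar f\|\ge\langle Rf,\bar f\rangle\ge y-(4+M\tau)q. \tag{10}
$$

*Comparison.* By (9) and (10), $y\le\frac12+Cq$ with $C=b^2+4+M\tau$. Eliminating $q$ with (8) gives $(C+2c\tau)y\le C+c\tau$. Since $b\ge2+aM$, we have $b^2\ge4$ and $b^2\ge8aM=M\tau\ge c\tau$. Thus $C+2c\tau\le5b^2$, and

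$$
y\le1-\frac{c\tau}{C+2c\tau}\le1-\frac{c\tau}{5b^2}=1-2\omega\tau .
$$

Let $\|\cdot\|_0$ be the operator norm on the invariant subspace of functions with mean zero. By density, $\|T_\tau\|_0\le e^{-\omega\tau}$. Also $\omega\tau\le1$, so the semigroup property and contractivity give

$$
\|T_t\|_0\le e^{-\omega\tau\lfloor t/\tau\rfloor}\le e^{1-\omega t}\qquad(t\ge0).
$$

Finally let $\sigma=(\theta-1)/\theta$. Then $0<\sigma<1$ and $\sigma\le\log\theta$. Since $\|T_t\|_0\le1$,

$$
\|T_t\|_0\le\|T_t\|_0^{\,\sigma}\le e^{\sigma}e^{-\sigma\omega t}\le\theta e^{-\sigma\omega t}.
$$

Apply this to $g-\mu(g)$ and use $T_t1=1$. ∎

**Remark.** The Hessian condition in (H2) enters only through Lemma 2. If it is replaced by $\nabla^2\Phi\ge-\kappa_0I$ with $\kappa_0\ge0$, the identity for $h^2$ gives that lemma at once with $K=\sqrt{1+\kappa_0/\Lambda}$. For convex $\Phi$ and $\Sigma=\gamma I$ we obtain

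$$
\omega=\frac{\gamma\Lambda}{10\,(2\sqrt\Lambda+\gamma)^2}.
$$

At $\gamma=2\sqrt\Lambda$ this has the optimal order $\sqrt\Lambda$ found in [CLW]. In that special case [FLL] and [YWZ] have better numerical constants.

## References

[AAMN] D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, *Variational methods for the kinetic Fokker–Planck equation*, Anal. PDE 17 (2024), 1953–2010.

[BFLS] E. Bernard, M. Fathi, A. Levitt, G. Stoltz, *Hypocoercivity with Schur complements*, Ann. H. Lebesgue 5 (2022), 523–557.

[BG] A. Bertram, M. Grothaus, *Essential m-dissipativity and hypocoercivity of Langevin dynamics with multiplicative noise*, J. Evol. Equ. 22 (2022); arXiv:2102.07012. Numbering follows the arXiv version.

[CG] F. Conrad, M. Grothaus, *Construction, ergodicity and rate of convergence of N-particle Langevin dynamics with singular potentials*, J. Evol. Equ. 10 (2010), 623–662.

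[Ch] S. Chatterjee, *Spectral gap of nonreversible Markov chains*, arXiv:2310.10876.

[CLW] Y. Cao, J. Lu, L. Wang, *On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics*, Arch. Ration. Mech. Anal. 247 (2023), Article 90.

[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.

[DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015), 3807–3828.

[EL] A. Eberle, F. Lörler, *Relaxation times of non-reversible Markov processes*, arXiv:2607.10801.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[F] K. O. Friedrichs, *The identity of weak and strong extensions of differential operators*, Trans. Amer. Math. Soc. 55 (1944), 132–151.

[FLL] Z. Fan, B. Li, J. Lu, *Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method*, arXiv:2604.10068.

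[GS1] M. Grothaus, P. Stilgenbauer, *Hypocoercivity for Kolmogorov backward evolution equations and applications*, J. Funct. Anal. 267 (2014), 3515–3556.

[GS2] M. Grothaus, P. Stilgenbauer, *Hilbert space hypocoercivity for the Langevin dynamics revisited*, Methods Funct. Anal. Topology 22 (2016), 152–168.

[HN] B. Helffer, F. Nier, *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*, Lecture Notes in Math. 1862, Springer, 2005.

[LL] C. Le Bris, P.-L. Lions, *Existence and uniqueness of solutions to Fokker–Planck type equations with irregular coefficients*, Comm. Partial Differential Equations 33 (2008), 1272–1317.

[V] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009), no. 950.

[W] D. Wei, *Diffusion and mixing in fluid flow via the resolvent estimate*, Sci. China Math. 64 (2021), 507–518.

[YWZ] X. Ye, Y. Wang, Z. Zhang, *Asymptotic variance and quantitative central limit theorem for underdamped Langevin dynamics on Riemannian manifolds*, arXiv:2611.40263.
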